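\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\git}{\mathrm{git}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sic}{\mathrm{sc}}
\newcommand{\RG}{\mathrm R\Gamma}
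\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\newcommand{\sHom}{\mathrm R\mathcal{H}om}
\newcommand{\rhobar}{\bar\rho}

\title{On $G$-valued pseudodeformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a possibly disconnected reductive group. We show that the universal deformation ring of a mod $p$ $G$-pseudocharacter of the absolute Galois group of a $p$-adic field is the ring of invariant functions on the space of representations, provided that the fundamental group of the derived group has order prime to $p$. The ring is then $p$-torsion free, reduced and Gorenstein, with normal components. The ring of invariants is Gorenstein for all $G$ and all $p$, but for $G=\PGL_2$ and $p=2$ the two rings can differ.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be an extension of $\Qp$ of finite degree $f$ and let $\Gamma$ be its absolute Galois group. Our coefficients are the integers $\OO$ of another $p$-adic field, with uniformizer $\varpi$ and residue field $k$. Let $G$ be a generalised reductive group over $\OO$, that is, a smooth affine group scheme whose neutral component $H:=G^0$ is reductive and whose component group is finite. The $L$-group and the $C$-group of a connected reductive group over $F$ are examples. We assume, as we may after an unramified extension of $\OO$, that $H$ is split and $G/H$ is constant. We write $\pi_1$ for the kernel of the simply connected cover $H_{\sic}\rightarrow H'$ of the derived group of $H$. It is \'etale if and only if its order is prime to $p$.

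Let $\rhobar:\Gamma\rightarrow G(k)$ be a continuous representation. Two complete local noetherian rings describe its deformations up to semi-simplification. The first is the universal deformation ring $R^{\ps}$ of its $G$-pseudocharacter in the sense of V.~Lafforgue \cite{laf}, constructed by Quast \cite{quast}. The second is the ring of invariants $R^{\git}:=(A^{\gen})^H$, where $\Spec A^{\gen}$ is the space, constructed by Pa\v{s}k\={u}nas and Quast \cite{pq}, of all representations whose pseudocharacter deforms that of $\rhobar$. There is a natural map
\begin{equation}\label{comparison}
R^{\ps}\longrightarrow R^{\git}.
\end{equation}
The source has a universal property, and is the ring that maps to Hecke algebras. The target is the ring that one can study by deforming representations.

For $G=\GL_n$ Wang-Erickson \cite{we} has shown that \eqref{comparison} is a homeomorphism on spectra, and an isomorphism if $\rhobar$ is multiplicity free. B\"ockle and Juschka \cite{bj} computed the dimension of $R^{\ps}/\varpi$, and B\"ockle, Iyengar and Pa\v{s}k\={u}nas \cite{bip} proved that $R^{\ps}[1/p]$ is normal. For arbitrary $G$ the best results known to us are in \cite{pq}: the map \eqref{comparison} is a homeomorphism on spectra, $R^{\git}$ is reduced and $\OO$-flat, and $R^{\git}[1/p]$ is normal. They leave open whether $R^{\ps}$ has $p$-torsion or nilpotents, whether \eqref{comparison} is surjective, and whether either ring is Cohen--Macaulay.

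We answer these questions. We show in Theorem \ref{gorenstein} that, for every $G$, $p$, $F$ and $\rhobar$, the ring $R^{\git}$ is \emph{Gorenstein} and
$$H^i(H, A^{\gen})=0\quad\text{for all } i>0.$$
We show in Theorem \ref{main} that \eqref{comparison} is always an isomorphism after inverting $p$, and that if $\pi_1$ is \'etale then
$$R^{\ps}\overset{\cong}{\longrightarrow} R^{\git}.$$
In this case $R^{\ps}$ is $\OO$-flat, reduced and Gorenstein. After enlarging $\OO$, its irreducible components and their special fibres are normal and Gorenstein, see Corollary \ref{components}. The hypothesis holds for all $p$ if $H'$ is simply connected, for instance if $H$ is $\GSp_{2n}$, a spin group or $E_8$, and $p$ may divide the order of $G/H$. It cannot be omitted: in \S\ref{pgl} we show that for $G=\PGL_2$, $p=2$ and trivial $\rhobar$ the map \eqref{comparison} is not surjective, whatever the field $F$.

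The only deep arithmetic input is the theorem of \cite{pq} on framed deformation rings. In \S\ref{presentations} we use it, together with the Cayley--Hamilton identity in an algebra of generic matrices, to present $\Spec A^{\gen}$ as a complete intersection. It is cut out by $s$ relations in a base change of $G^m$, where $m-s=f+1$. The comparison of the two rings then follows from the theory of good filtrations. Here we adapt the method by which Fargues and Scholze \cite[\S VIII.5]{fs} compute the excursion algebra when $\ell\neq p$; see also Zhu \cite{zhu}.

The Gorenstein property needs a different idea, since the invariants of a complete intersection need not be Cohen--Macaulay. Hashimoto's theorem \cite{hashimoto} on invariants in characteristic $p$ concerns polynomial rings, and does not apply. We add a Borel subgroup to the data and pass to the semi-stable locus. In characteristic zero Teleman's quantization theorem \cite{teleman}, \cite{hl} would show that this does not change cohomology. In characteristic $p$ two things can go wrong: the standard parametrizations of the unstable strata may be inseparable, and finite stabilizers may fail to be linearly reductive. The key point, Lemma \ref{key}, is that for a tuple of elements of $G$ together with a Borel subgroup \emph{neither happens, in any characteristic}. The weight inequality in Teleman's argument then reads $m-s\ge 2$, which says that $f\ge 1$. Grothendieck duality on the semi-stable quotient finishes the proof.

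Sections \ref{good}--\ref{duality} do not involve Galois groups. They also show that the character variety of a closed orientable surface of genus at least $2$ is Gorenstein, for every simple group in every positive characteristic, see Corollary \ref{surface}.

\section{Notation}\label{notation}

The group $H$ acts on $G^n$ and $H^n$ by simultaneous conjugation. We write $\hh$ for its Lie algebra, $H^i(H,-)$ for rational cohomology and $\RG(H,-)$ for the complex computing it. Rational cohomology commutes with filtered colimits, and with flat base change over a ring of invariants.

Suppose that $H$ acts on a finitely generated algebra $C$ over a field or over a complete local noetherian ring. Then $C^H$ is finitely generated, and closed $H$-stable subsets of $\Spec C$ have closed image in $\Spec C^H$. If $M$ is a finitely generated equivariant $C$-module then $M^H$ is finite over $C^H$. For these facts see \cite{seshadri}. Moreover, each $H^i(H,C)$ is finite over $C^H$, \cite[\S10]{vdk}.

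Let $\kappa$ be a field of characteristic $p$. A representation $M$ of a split reductive group $H$ over $\kappa$ is \emph{good} if $H^i(H, M\otimes\nabla(\lambda))=0$ for all $i>0$ and all dual Weyl modules $\nabla(\lambda)$; equivalently, $M$ has a good filtration. Good modules are acyclic. They are stable under direct summands, filtered colimits, flat base change as above, restriction to $H_{\sic}$ and, by Mathieu's theorem, tensor products, see \cite[II.4]{jantzen}. Every finite dimensional representation has a finite right resolution by good modules, \cite{fp}.

As an $H\times H$-module $\kappa[H]$ is filtered by the modules $\nabla(\lambda)\boxtimes\nabla(-w_0\lambda)$. Since automorphisms of $H$ permute the dual Weyl modules, the coordinate ring of a coset $Hg$ is good for the conjugation action. The same holds over $\OO$, \cite[II.4.20, II.4.21, II.B]{jantzen}, so that $H^1(H,\OO[G^n])=0$ and
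\begin{equation}\label{base_change}
\OO[G^n]^H/\varpi= k[G^n]^H.
\end{equation}

We will use the following set-up. Let $G$ be generalised reductive over $\kappa$ with $H$ split, and let $Z=Hg_1\times\dots\times Hg_m$ with $g_i\in G(\kappa)$. Let $S$ be the completion of $S_0:=\kappa[Z]^H$ at a maximal ideal and let $C:=\kappa[Z]\otimes_{S_0}S$. Then $C$ is good and $C^H=S$. An $H$-equivariant morphism $r:\Spec C\rightarrow H^s$ is a \emph{regular presentation} of the ring
$$A:=C\otimes_{\kappa[H^s]}\kappa$$
if $A\neq 0$ and $\Tor_i^{\kappa[H^s]}(C,\kappa)=0$ for all $i>0$. Here and below $\kappa$ is a $\kappa[H^s]$-module by evaluation at the identity. We call $m-s$ the \emph{deficiency} of the presentation.

\section{Good filtrations}\label{good}

In this section $H$ is a split reductive group over a field $\kappa$ of characteristic $p$. The results are variants of those in \cite[\S VIII.5]{fs}. We derive them from the following theorem of Samokhin and van der Kallen \cite{svdk}: if $H$ is semi-simple and simply connected, then the bounded derived category of coherent sheaves on its flag variety has a full exceptional collection whose members are $H$-equivariant complexes.

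\begin{lem}\label{thick}
Assume that $\pi_1$ is \'etale and let $B$ be a Borel subgroup of $H_{\sic}$. There is $u\in\kappa[H]^H$ with $u(1)\neq 0$ such that, in the derived category of $B$-equivariant $\kappa[H]$-modules, $\kappa$ lies in the thick subcategory generated by the modules $\kappa[H][1/u]\otimes V$, where $V$ is a finite dimensional representation of $B$. If $H'$ is simply connected then one may take $u=1$.
\end{lem}
\begin{proof}
Suppose first that $H=H_{\sic}$. Let $\mathcal E_1,\dots,\mathcal E_n$ be an equivariant full exceptional collection on $X=H/B$, so that $\RHom(\mathcal E_j,\mathcal E_i)=0$ for $j>i$. Let $\mathcal K_n$ be the structure sheaf of the diagonal of $X\times X$, and define equivariant complexes
$$\mathcal F_i:=\mathrm Rp_{2*}\sHom(p_1^*\mathcal E_i,\mathcal K_i),\qquad \mathcal K_{i-1}:=\mathrm{cone}(\mathcal E_i\boxtimes\mathcal F_i\rightarrow\mathcal K_i).$$
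By descending induction $\mathrm Rp_{2*}\sHom(p_1^*\mathcal E_j,\mathcal K_{i-1})=0$ for $j\ge i$. The collection is full, so $\mathcal K_0=0$. We pull back along the $B$-equivariant map $h\mapsto (hB,B)$, which is transversal to the diagonal. Then $\mathcal K_n$ becomes $\kappa[B]$, and $\mathcal E_i\boxtimes\mathcal F_i$ becomes the tensor product of $\kappa[H]$ with a bounded complex of finite dimensional $B$-modules. Hence $\kappa[B]$ lies in our subcategory. There is a chain of smooth connected normal subgroups $B=B_0\supset B_1\supset\dots\supset 1$ with quotients $\mathbb G_m$ or $\mathbb G_a$, such that the ideal of $B_{i+1}$ in $B_i$ is generated by one $B$-eigenfunction. The subcategory is stable under twisting by characters, so it contains every $\kappa[B_i]$, and thus $\kappa$.

If $H'$ is simply connected then $\kappa[H']$ has a Koszul resolution by sums of copies of $\kappa[H]$, as $H/H'$ is a split torus. This reduces us to the previous case.

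In general there is a central isogeny $H_1\rightarrow H$ with kernel $\pi_1$ and $H_1'=H_{\sic}$. It is obtained by choosing a complement to the torsion in the quotient of the cocharacter lattice by the coroot lattice. We have $\kappa[H_1]=\bigoplus_\chi L_\chi$, where $\chi$ runs over the characters of $\pi_1$ and $L_\chi$ is an invertible $\kappa[H]$-module. Since $\pi_1$ is \'etale, it is geometrically a disjoint union of reduced closed orbits, and so $\kappa[H_1]^{H_1}\rightarrow\kappa[\pi_1]$ is surjective. Thus $L_\chi$ contains an invariant $u_\chi$ with $u_\chi(1)=1$. Let $u=\prod_\chi u_\chi^{|\pi_1|}$. Then $\kappa[H_1][1/u]$ is equivariantly a sum of copies of $\kappa[H][1/u]$, and the assertion for $H_1$ implies the one for $H$.
\end{proof}

\begin{prop}\label{connective}
Let $K$ be a finite central subgroup scheme of $H$. Assume either that $H'$ is simply connected, or that $K=1$ and $\pi_1$ is \'etale. For an $H$-equivariant $\kappa[H^s]$-module $M$ let
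$$\mathbf H^i(M):=H^i\bigl(H,\, M\Lotimes_{\kappa[H^s]}\kappa[K^s]\bigr).$$
If $M$ is good then $\mathbf H^i(M)=0$ for $i>0$. If in addition $K=1$ then the sequence
$$(\kappa[H^s]\otimes M)^H\longrightarrow M^H\longrightarrow\mathbf H^0(M)\longrightarrow 0$$
is exact, where the first map is induced by $\phi\otimes x\mapsto \phi x-\phi(1)x$.
\end{prop}
\begin{proof}
We may assume that $\kappa$ is algebraically closed. Let $D=\kappa[H^s]$. We claim that there is an $n$, independent of the good module $M$, such that $\mathbf H^i(M)=0$ for $i>n$.

The composition factors of $\kappa[K^s]$ are translates of $\kappa$ by central elements, so it is enough to prove the claim for $K=1$. The cohomology of $H$ is a direct summand of that of $H_{\sic}$, which is the same as that of $B$. By Lemma \ref{thick}, applied in each of the $s$ factors, it suffices to bound the degrees in which
$$\RG(B, M[1/u]\otimes V)\cong\RG\bigl(H_{\sic},\, M[1/u]\otimes\mathrm{Rind}_B^{H_{\sic}}V\bigr)$$
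has cohomology, for a fixed invariant $u$ and a fixed $V$. Now $M[1/u]$ is good, and each of the finitely many non-zero modules $\mathrm R^j\mathrm{ind}\,V$ has a finite right resolution by good modules. This proves the claim.

Let $D$ act on $D\otimes M$ through the first factor and let $M'$ be the kernel of the multiplication map $D\otimes M\rightarrow M$. This map has the $H$-equivariant section $x\mapsto 1\otimes x$, so $M'$ is good. We have $\mathbf H^i(D\otimes M)=\kappa[K^s]\otimes H^i(H,M)$, which is zero for $i>0$. Hence $\mathbf H^i(M)\cong\mathbf H^{i+1}(M')$ for $i>0$, and the vanishing follows from the claim by descending induction on $i$.

Let $K=1$. As $\mathbf H^1(M')=0$, the sequence $\mathbf H^0(M')\rightarrow M^H\rightarrow\mathbf H^0(M)\rightarrow 0$ is exact. The same statement for $M'$ shows that $(M')^H$ surjects onto $\mathbf H^0(M')$. The composite $(M')^H\rightarrow M^H$ is evaluation at the identity, and $M'$ is the image of the equivariant projector $\phi\otimes x\mapsto\phi\otimes x-1\otimes\phi x$. This gives the sequence.
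\end{proof}

\section{Unstable strata}\label{strata}

In this section $\kappa$ is algebraically closed and $Z$ is as in \S\ref{notation}. Let $B=TU$ be a Borel subgroup of $H$ and let $X=H/B$. The stabilizer of $x\in X$ is denoted by $B_x$ and its unipotent radical by $U_x$. We allow cocharacters to be rational, and write $P_\lambda$ for the parabolic subgroup of $H$ whose Lie algebra is the part of $\hh$ of non-negative $\lambda$-weight. We fix an integral inner product on $X_*(T)$ that is invariant under the normalizer of $T$ in $G$, and not only in $H$. It defines a $G(\kappa)$-invariant norm on the cocharacters of $H$.

We recall Kempf's theorem \cite[Thm.~3.4]{kempf}. Let $v$ be a point of an affine $H$-variety, and suppose that its orbit closure meets a closed invariant subvariety not containing $v$. Consider the $\lambda$ for which $\lim_{t\rightarrow 0}\lambda(t)v$ exists, and divide the order of contact of $\lambda(t)v$ with the subvariety by $\|\lambda\|$. This function attains a positive maximum. The maximizers all have the same parabolic $P_v$. Up to scaling they form one orbit under its unipotent radical, and every maximal torus of $P_v$ contains one of them.

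Let $T_0$ be the largest central subtorus of $H$ that acts trivially on $Z$. As $z$ runs over $Z$, only finitely many tori occur as the maximal subtorus of the stabilizer of $z$ in $T$, and they all contain $T_0$. We may therefore choose a regular dominant character $\xi$ of $T$ which is trivial on $T_0$ and non-trivial on each of the other tori. We embed $X$ in the projective space of the Weyl module of highest weight $\xi$. For $x\in X$ let $w(x,\lambda)$ be the least $\lambda$-weight occurring in a vector that spans $x$.

Let $Y_0:=Z\times X$ and let $y=(z,x)\in Y_0$. We say that $\lambda$ is \emph{admissible} if $\lim_{t\rightarrow 0}\lambda(t)z\lambda(t)^{-1}$ exists. The admissible cocharacters of a given torus form a rational polyhedral cone. We let
$$\phi_y(\lambda):=2w(x,\lambda)-\|\lambda\|^2,\qquad c(y):=\max_{\lambda\text{ admissible}}\phi_y(\lambda),$$
and call a maximizer $\beta$ \emph{optimal}. It satisfies $w(x,\beta)=\|\beta\|^2=c(y)$. By the Hilbert--Mumford criterion $c(y)=0$ if and only if $y$ lies in the semi-stable locus $Y_0^{ss}$. If $c(y)>0$ then the optimal cocharacters are described by Kempf's theorem, applied to the product of $Z$ with the cone over $X$ and to the subvariety $Z\times\{0\}$.

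\begin{lem}\label{key}
Let $\beta$ be optimal for $y=(z,x)$ and assume that $\beta$ fixes $y$; the case $\beta=0$ is allowed. Let $v\in\Lie U_x$ be a non-zero $\beta$-eigenvector of weight $\le 0$, or let $\beta=0$ and $v\in U_x(\kappa)\setminus\{1\}$. Then some coordinate of $z$ does not centralize $v$.
\end{lem}
\begin{proof}
The orbit closure of $v$ contains $0\in\hh$, respectively $1\in H$, so Kempf's theorem gives a parabolic $P_v$. Since $\beta$ rescales or fixes $v$, it normalizes $P_v$, and hence takes values in $P_v\cap B_x$. This intersection contains a maximal torus of $H$, so it contains one, say $T'$, through which $\beta$ factors. Let $\nu\in X_*(T')$ be a maximizer for $v$.

Let $\Sigma$ be the set of roots of $T'$ at which $v$ has a non-zero coordinate. In the second case we take coordinates by writing $U_x$ as a product of root subgroups. Then $\nu$ maximizes $\min_{\alpha\in\Sigma}\langle\alpha,\lambda\rangle/\|\lambda\|$. If we identify characters and cocharacters by the inner product, it follows that $\nu$ is a positive multiple of the point of the convex hull of $\Sigma$ closest to the origin. Let $\xi_x$ be the character by which $T'$ acts on the line $x$. Every $\alpha\in\Sigma$ is a root of $B_x$, so $(\xi_x,\alpha)>0$, and $(\beta,\alpha)\le 0$ by assumption. Therefore
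\begin{equation}\label{acute}
(\xi_x-\beta,\nu)>0.
\end{equation}

Suppose that every coordinate $g\in G(\kappa)$ of $z$ centralizes $v$. The norm is $G(\kappa)$-invariant, so $g\nu g^{-1}$ is again a maximizer for $v$. It is thus equal to $u\nu u^{-1}$ with $u$ in the unipotent radical of $P_\nu$. Then $u^{-1}g$ commutes with $\nu$, and $\nu(t)g\nu(t)^{-1}$ has a limit. Hence $\nu$ is admissible for $y$, and so is $\beta+\epsilon\nu$ for all rational $\epsilon>0$. But
$$\phi_y(\beta+\epsilon\nu)-\phi_y(\beta)=2\epsilon(\xi_x-\beta,\nu)-\epsilon^2\|\nu\|^2$$
is positive for small $\epsilon$ by \eqref{acute}. This contradicts the optimality of $\beta$.
\end{proof}

\begin{cor}\label{tame}
Let $H_y$ be the scheme-theoretic stabilizer of $y=(z,x)\in Y_0^{ss}$. Then $H_y\cap U_x$ is trivial and $H_y/T_0$ is finite.
\end{cor}
\begin{proof}
By Lemma \ref{key} the group scheme $H_y\cap U_x$ has only one point and zero Lie algebra. After conjugation we may assume that $B_x=B$ and that a maximal torus of $H_y$ lies in $T$. It is then the maximal subtorus of the stabilizer of $z$ in $T$. Semi-stability forces $\xi$ to be trivial on it, so it is $T_0$. As $H_y$ embeds in $B/U$, the quotient $H_y/T_0$ is finite.
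\end{proof}

For a non-zero dominant $\beta\in X_*(T)_{\mathbb Q}$ let $W_\beta$ be the set of points of $Y_0$ for which $\beta$ is optimal. Let $Y_{\le c}$ be the set where $c(y)\le c$. Parts (i) and (ii) below are the usual theory of Hesselink \cite{hesselink} and Kirwan \cite{kirwan}, whose arguments we recall because $Y_0$ is not projective. Part (iii) fails for general actions in characteristic $p$.

\begin{prop}\label{smooth_strata}
\begin{itemize}
\item[(i)] Only finitely many $W_\beta$ are non-empty, and each $Y_{\le c}$ is open.
\item[(ii)] $W_\beta$ is a smooth $P_\beta$-stable subvariety. Taking the limit along $\beta$ is an affine morphism from $W_\beta$ onto its $\beta$-fixed locus. At a fixed point $y$ the space $T_yW_\beta$ is the part of $T_yY_0$ of non-negative weight.
\item[(iii)] If $c=\|\beta\|^2$ then $H\times^{P_\beta}W_\beta\rightarrow Y_{\le c}$ is a closed immersion. For $c>0$ the set where $c(y)=c$ is the disjoint union of the images of these maps.
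\end{itemize}
\end{prop}
\begin{proof}
An unstable point is conjugate to one for which $T$ lies both in $B_x$ and in Kempf's parabolic. Its optimal cocharacter in $T$ is then the projection of a Weyl conjugate of $\xi$ to one of finitely many cones. This gives the finiteness.

Let $c=\|\beta\|^2$. Let $\overline W_\beta$ be the closed $P_\beta$-stable set where $\beta$ is admissible and $w(x,\beta)\ge c$, and let $W'_\beta$ be its open subset where $w(x,\beta)=c$. On $\overline W_\beta$ we have $c(y)\ge c$, and equality holds exactly on $W_\beta$. The complement of $Y_{\le c'}$ is the union of the closed sets $H\overline W_\beta$ with $W_\beta\ne\emptyset$ and $\|\beta\|^2>c'$. This proves (i). It also shows that $W_\beta=\overline W_\beta\cap Y_{\le c}$ is closed in $Y_{\le c}$ and open in $W_\beta'$.

The set $W'_\beta$ is the attracting set of a union of components of the $\beta$-fixed locus of $Y_0$. It has the properties in (ii) by the theorem of Bia\l{}ynicki-Birula. It remains to see that $y\in W_\beta'$ lies in $W_\beta$ if and only if its limit $y_0$ does. One direction holds because $Y_{\le c}$ is open and invariant. Conversely, let $y\in W_\beta$. Since $\beta$ fixes $y_0$, it takes values in Kempf's parabolic of $y_0$, so $y_0$ has an optimal cocharacter $\beta'$ commuting with $\beta$. For small $\epsilon>0$ the cocharacter $\lambda=(1-\epsilon)\beta+\epsilon\beta'$ is admissible for $y$, and by concavity
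$$c\ge\phi_y(\lambda)=\phi_{y_0}(\lambda)\ge(1-\epsilon)c+\epsilon\, c(y_0).$$
Hence $c(y_0)\le c$, which proves (ii).

The map in (iii) is proper, as its source is closed in $H/P_\beta\times Y_{\le c}$. By Kempf's theorem it is injective on points, and the last assertion of (iii) holds. We must show that it is unramified. The ramification locus is closed and $H$-stable. If it were non-empty then by (ii) it would contain $[1,y]$ for some $\beta$-fixed $y=(z,x)\in W_\beta$. The tangent space at this point is $\hh_{<0}\oplus T_yW_\beta$. The kernel of the differential is stable under $\beta$, so it would contain an eigenvector $v\in\hh_{<0}$. This vector lies in $\Lie B_x$, hence in $\Lie U_x$ as its weight is non-zero, and it is centralized by all coordinates of $z$. This contradicts Lemma \ref{key}.
\end{proof}

\section{Duality}\label{duality}

We keep the notation of \S\ref{strata}, and let $A$ be given by a regular presentation of deficiency $m-s\ge 2$. The ring $R:=A^H$ is finite over $S$. A hat denotes base change along the flat map $S_0\rightarrow S$. Let $Y=\Spec A\times X\subset\widehat Y_0$, and let $Y^{ss}$ be the preimage of $Y_0^{ss}$ in $Y$. We write $\RG_H$ for equivariant sheaf cohomology. The proof of the next proposition is the weight argument of \cite[\S2]{teleman}, which Proposition \ref{smooth_strata} makes available.

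\begin{prop}\label{quantization}
Let $N$ be an equivariant $A$-module that has a left resolution by finite direct sums of copies of the equivariant module $A$. Let $\mathcal L$ be $\OO_X$ or $\omega_X$. Then restriction is an isomorphism
$$\RG_H(Y,N\boxtimes\mathcal L)\overset{\cong}{\longrightarrow}\RG_H(Y^{ss},N\boxtimes\mathcal L).$$
\end{prop}
\begin{proof}
We regard $N\boxtimes\mathcal L$ as a sheaf on $\widehat Y_0$. It is enough to show that its equivariant cohomology on $\widehat Y_{\le c}$ with supports in a stratum $H\times^{P_\beta}\widehat W_\beta$ vanishes. Let $\mathcal N$ be the normal bundle of the stratum. The local cohomology of the structure sheaf sits in one degree, and has an exhaustive increasing filtration with graded pieces $\mathcal G_n=\det\mathcal N\otimes(\Sym^n\mathcal N^\vee)^\vee$, $n\ge 0$. It therefore suffices to show that
\begin{equation}\label{to_vanish}
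\RG\Bigl(P_\beta,\ \RG\bigl(\widehat W_\beta,\ \Tor_i^C(N,\OO_{\widehat W_\beta})\otimes\mathcal L\otimes\mathcal G_n\bigr)\Bigr)=0
\end{equation}
for all $i$ and $n$. Only finitely many $i$ occur, because $Z$ is smooth.

Functions on the unipotent radical of $P_\beta$ have $\beta$-weights $\le 0$, and $\beta$ is central in a Levi subgroup. Hence a $P_\beta$-module with only negative $\beta$-weights has no cohomology in any degree. We cover $W_\beta$ by the preimages of affine open subsets of its fixed locus. These preimages are affine, and the functions on them have weights $\le 0$. The weights of sections of an equivariant vector bundle on them are therefore bounded above by its weights at the fixed points. The same holds after base change to $S$. By the \v{C}ech complex, it is enough to show that the sections of the sheaf in \eqref{to_vanish} on these open sets have negative weights.

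Let $y=(z,x)\in W_\beta$ be fixed by $\beta$. Let $-\delta$ and $-\delta'$ be the sums of the negative weights of $\beta$ on $\hh$ and on $T_xX$. We have $\delta>0$. Indeed, otherwise $\beta$ would be central in $H$ and commute with $z$, so it would factor through $T_0$, giving $\|\beta\|^2=\langle\xi,\beta\rangle=0$. As a representation of $\beta$ the space $T_zZ$ is $\hh^m$. By Proposition \ref{smooth_strata} we get $\mathcal N_y\cong(\hh^m\oplus T_xX)_{<0}/\hh_{<0}$. Thus the weights of $\mathcal G_n$ at $y$ are at most $-(m-1)\delta-\delta'$. The weight of $\mathcal L$ at $y$ is at most $\delta'$.

Since the presentation is regular, $A\Lotimes_C\OO_{\widehat W_\beta}\cong\kappa\Lotimes_{\kappa[H^s]}\OO_{\widehat W_\beta}$. Choose $\beta$-eigenfunctions on $H^s$ that form a regular system of parameters at the identity. Invert a $\beta$-invariant function that is $1$ at the identity and vanishes on the rest of their common zero set. Their Koszul complex then resolves $\kappa$, and its generators $\bigwedge^i(\hh^s)^*$ have weights at most $s\delta$. So the sections of $\Tor_i^C(A,\OO_{\widehat W_\beta})$ have weights at most $s\delta$. The spectral sequence of the given resolution yields the same bound for $N$. Altogether the weights are at most
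\[s\delta+\delta'-(m-1)\delta-\delta'=-(m-s-1)\delta<0.\qedhere\]
\end{proof}

Let $\pi:Y^{ss}\rightarrow M$ be the GIT quotient. The map $\pi$ is affine and $M$ is projective over $R$. For an equivariant quasi-coherent sheaf $\mathcal F$ on $Y^{ss}$ let $\mathcal F_M:=(\pi_*\mathcal F)^H$. We normalize the dualizing complex of $S$ to be the base change of that of the $\kappa$-algebra $S_0$. For a separated $S$-scheme $V$ of finite type we denote its $!$-pullback by $\omega_V^\bullet$. Let
$$d:=(m-s-1)\dim H+\dim T_0.$$

\begin{lem}\label{quotient}
We have $\RG_H(Y^{ss},\mathcal F)\cong\RG(M,\mathcal F_M)$, and
$$\omega_M^\bullet\cong(A\boxtimes\omega_X)_M[d+\dim X].$$
\end{lem}
\begin{proof}
Let $\widetilde Y_0$ be the preimage of $Y_0^{ss}$ in $Z\times H/U$. It is a $T$-torsor over $Y_0^{ss}$, so it is affine over the GIT quotient of $Y_0^{ss}$. By Corollary \ref{tame} the group $H$ acts on it with trivial scheme-theoretic stabilizers. Hence $\widetilde Y_0$ is an $H$-torsor over its quotient $Q_0$, \cite[Props.~0.8, 0.9]{git}. By descent, the pullback $\widetilde Y$ of $\widetilde Y_0$ to $Y^{ss}$ is an $H$-torsor over a scheme $Q$ that is affine over $M$. Thus $H$-equivariant sheaves on $Y^{ss}$ are the same as $T$-equivariant sheaves on $Q$, and $\mathcal F_M$ is the weight zero part of the direct image from $Q$. This operation is exact, and the first assertion follows.

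The torus $T_0$ acts trivially on $Q_0$. By Corollary \ref{tame} the quotient $\overline T=T/T_0$ acts with finite stabilizers, so all its orbits are closed. The coordinate ring of an orbit is the group algebra of a subgroup of finite index in $\Lambda:=X^*(\overline T)$. Lift its basis elements of weights $\chi$ and $-\chi$ to eigenfunctions on an invariant affine neighbourhood. Their product is invariant, and is a unit near the image of the orbit. By quasi-compactness there is an $n>0$ such that, locally on $M$, the algebra $\OO_Q$ has a unit of each weight in $n\Lambda$. The part of $\OO_Q$ with weights in $n\Lambda$ therefore defines a factorization
$$Q\overset{g}{\longrightarrow}Q'\longrightarrow M,$$
where $g$ is finite and $Q'$ is a torsor under the torus with character group $n\Lambda$.

We now compute dualizing complexes. The isomorphisms of duality theory used below are functorial, and so respect the group actions. The variety $Z$ has an invariant volume form. The ideal of $A$ in $C$ is locally generated by a regular sequence, with conormal module $A\otimes(\hh^s)^*$, and $H$ acts trivially on $\det\hh$. Hence $\omega_A^\bullet\cong A[a]$ with $a=(m-s)\dim H$, and $\omega_Y^\bullet\cong (A\boxtimes\omega_X)[a+\dim X]$. The relative canonical bundles of the torsors $\widetilde Y\rightarrow Y^{ss}$ and $\widetilde Y\rightarrow Q$ are equivariantly trivial. So
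$$\omega_Q^\bullet\cong\omega_Q[a+\dim X+\dim T-\dim H],$$
where $\omega_Q$ is the $T$-equivariant line bundle corresponding to $A\boxtimes\omega_X$. In the same way $\omega^\bullet_{Q'}$ is the pullback of $\omega_M^\bullet[\dim\overline T]$.

Finally, $g_*\omega_Q^\bullet\cong\sHom(g_*\OO_Q,\omega^\bullet_{Q'})$. The sheaf $g_*\OO_Q$ is the direct sum of $\OO_{Q'}$ and of a sheaf with weights outside $n\Lambda$. It follows that $\omega^\bullet_{Q'}$ is the summand of $g_*\omega_Q^\bullet$ with weights in $n\Lambda$. Taking weight zero gives the second assertion.
\end{proof}

\begin{thm}\label{self_dual}
If $A$ has a regular presentation of deficiency at least $2$ then
$$\RHom_R\bigl(\RG(H,A),\omega_R^\bullet\bigr)\cong\RG(H,A)[d].$$
In particular, if $H^i(H,A)=0$ for all $i>0$ then $R=A^H$ is Gorenstein.
\end{thm}
\begin{proof}
We have $\RG(X,\OO_X)=\kappa$ and $\RG(X,\omega_X)=\kappa[-\dim X]$, with trivial action of $H$. Proposition \ref{quantization} and Lemma \ref{quotient} thus give
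$$\RG(M,\OO_M)\cong\RG(H,A),\qquad\RG(M,\omega_M^\bullet)\cong\RG(H,A)[d].$$
The first assertion is now Grothendieck duality for the proper map $M\rightarrow\Spec R$. If $A$ is acyclic it says that $\omega_R^\bullet\cong R[d]$.
\end{proof}

\begin{lem}\label{fibres}
Assume that $H^i(H,A)=0$ for $i>0$. Let $\Omega$ be a finite dimensional local $\kappa$-algebra and let $\Omega\rightarrow R$ be a $\kappa$-algebra map such that $A$ is flat over $\Omega$. Then $R$ is flat over $\Omega$ and $R\otimes_\Omega\kappa=(A\otimes_\Omega\kappa)^H$.
\end{lem}
\begin{proof}
If $V$ is a finitely generated $\Omega$-module then Proposition \ref{quantization} applies to $A\otimes_\Omega V$. By Lemma \ref{quotient}, $H^i(H,A\otimes_\Omega V)=0$ for $i>\dim M$. Replacing $V$ by a syzygy shifts the groups with $i>0$ by one degree, so they all vanish. Hence the functor $V\mapsto(A\otimes_\Omega V)^H$ is exact, and is therefore isomorphic to $V\mapsto R\otimes_\Omega V$.
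\end{proof}

\begin{cor}\label{surface}
Let $H$ be a simple algebraic group over $\kappa$, of any isogeny type, and let $\Pi$ be the fundamental group of a closed orientable surface of genus $g\ge 2$. The ring of invariant functions on the scheme $\Hom(\Pi,H)$ is Gorenstein.
\end{cor}
\begin{proof}
The scheme is the fibre over $1$ of the product of commutators $H^{2g}\rightarrow H$. Its dimension is $(2g-1)\dim H$ by Liebeck and Shalev \cite{ls}. So after completing $\kappa[H^{2g}]^H$ at a point of the character variety we get a regular presentation of deficiency $2g-1$. The coordinate ring of the scheme is an equivariant direct summand of
$$\kappa[H_{\sic}^{2g}]\Lotimes_{\kappa[H]}\kappa\cong\kappa[H_{\sic}^{2g}]\Lotimes_{\kappa[H_{\sic}]}\kappa[\pi_1].$$
It is therefore acyclic by Proposition \ref{connective}, and Theorem \ref{self_dual} applies.
\end{proof}

\section{Presentations}\label{presentations}

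We return to the setting of the introduction. A continuous $G$-pseudocharacter of $\Gamma$ with values in a topological $\OO$-algebra $A'$ assigns to each $\phi\in\OO[G^n]^H$ a continuous function $\Theta(\phi):\Gamma^n\rightarrow A'$. The assignment is an $\OO$-algebra map for each $n$, and is compatible with reindexing the variables and with multiplying two of them. A representation $\rho$ gives the pseudocharacter $\Theta_\rho(\phi)=\phi\circ\rho^n$, and $R^{\ps}$ pro-represents the deformations of $\Theta_{\rhobar}$.

We fix a closed embedding $G\hookrightarrow\SL_n$. By \cite[\S1]{pq}, the ring $A^{\gen}$ represents the following functor on $R^{\ps}$-algebras $A'$. Its points are the representations $\rho:\Gamma\rightarrow G(A')$ such that $\Theta_\rho$ is the specialization of the universal pseudocharacter, and $\rho$ is a continuous map into a finitely generated $R^{\ps}$-submodule of $M_n(A')$.

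The group $\Gamma$ is topologically finitely generated, \cite[Thm.~7.4.1]{nsw}. We write $\Gamma=\Phi/N$, where $\Phi$ is the free profinite group on $\gamma_1,\dots,\gamma_m$. Let $(S,\mm)$ be the completion of $S_0:=\OO[G^m]^H$ at the maximal ideal defined by $(\rhobar(\gamma_i))_i$, and let $C:=\OO[G^m]\otimes_{S_0}S$. By \eqref{base_change}, the reductions $\bar S$ and $\bar C$ modulo $\varpi$ are rings of the kind considered in \S\ref{notation}, with $g_i=\rhobar(\gamma_i)$. The Cayley--Hamilton argument in the next lemma is the one used for determinants in \cite{che} and \cite{we}.

\begin{lem}\label{generic}
There is a homomorphism $\rho_C:\Phi\rightarrow G(C)$ that sends $(\gamma_i)_i$ to the tautological point and is continuous with values in a finitely generated $S$-submodule of $M_n(C)$. Each $\rho_C(\gamma):\Spec C\rightarrow G$ is $H$-equivariant, and $\rho_C(N)$ is a pro-$p$ group. The pseudocharacter of $\rho_C$ takes values in $S$, and is the universal deformation of $\Theta_{\rhobar}$ as a pseudocharacter of $\Phi$.
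\end{lem}
\begin{proof}
The algebra $E:=M_n(C)^H$ of equivariant maps $\Spec C\rightarrow M_n$ is finite over $S$, so $E^\times$ is a profinite group. It contains the $m$ tautological matrices, and these define a continuous homomorphism $\rho_C:\Phi\rightarrow E^\times$. A polynomial in the entries of several elements of $E$ is a continuous map to a finitely generated $S$-submodule of $C$. The equations of $G$ hold on words in the $\gamma_i$, and hence on all of $\Phi$. In the same way $\Theta_{\rho_C}$ is continuous, takes values in $C^H=S$, and reduces to $\Theta_{\rhobar}$ modulo $\mm$.

If $\gamma\in N$ then the characteristic polynomial of $\rho_C(\gamma)$ lies in $S[t]$ and is congruent to $(t-1)^n$ modulo $\mm$. The Cayley--Hamilton identity gives $(\rho_C(\gamma)-1)^n\in\mm E$. Thus $\rho_C(\gamma)$ has $p$-power order in each $(E/\mm^jE)^\times$.

A deformation $\Theta$ to an artinian ring $A'$ defines a map $S_0\rightarrow A'$ by $\phi\mapsto\Theta(\phi)(\gamma_1,\dots,\gamma_m)$, which extends to $S$. The axioms show that $\Theta$ agrees with the specialization of $\Theta_{\rho_C}$ on tuples of non-empty positive words in the $\gamma_i$. These words are dense in $\Phi$, which proves the last assertion.
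\end{proof}

\begin{lem}\label{relators}
Let $s=m-1-f$. There are $r_1,\dots,r_s\in N$ with the following property. If $\psi$ is a continuous homomorphism from $\Phi$ to a profinite group, $\psi(N)$ is pro-$p$ and $\psi(r_i)=1$ for all $i$, then $\psi(N)=1$.
\end{lem}
\begin{proof}
This is the standard computation of a relation module. Let $\bar N$ be the maximal abelian profinite quotient of $N$ of exponent $p$, and let $V$ be a simple discrete $\Fp[\Gamma]$-module. Since $\Phi$ is free, the sequence
$$0\rightarrow H^1(\Gamma,V)\rightarrow H^1(\Phi,V)\rightarrow\Hom_\Gamma(\bar N,V)\rightarrow H^2(\Gamma,V)\rightarrow 0$$
is exact, and $\dim H^1(\Phi,V)=(m-1)\dim V+\dim V^\Gamma$. Tate's Euler characteristic formula gives $\dim\Hom_\Gamma(\bar N,V)=s\dim V$. So $\bar N$ has the same cosocle as the projective pseudo-compact module $\Fp[[\Gamma]]^s$, and is a quotient of it. Let the $r_i$ lift $s$ generators. If $\psi$ is as in the statement then the Frattini quotient of $\psi(N)$ is a quotient of the module $\bar N$ in which these generators vanish. Hence $\psi(N)=1$.
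\end{proof}

The scheme $\Spec C$ is connected, since its idempotents are invariant and $S$ is local. As $\rhobar(r_i)=1$, the elements $\rho_C(r_i)$ define an equivariant morphism $r:\Spec C\rightarrow H^s$. We let $A:=C\otimes_{\OO[H^s]}\OO$ and $\bar A:=A/\varpi$.

\begin{prop}\label{presentation}
We have $A\cong A^{\gen}$, and this ring is $\OO$-flat. The reduction of $r$ modulo $\varpi$ is a regular presentation of $\bar A$ of deficiency $f+1$.
\end{prop}
\begin{proof}
By Lemma \ref{generic}, $R^{\ps}$ is the largest quotient of $S$ over which $\Theta_{\rho_C}$ factors through $\Gamma$. The image of $E$ in $M_n(A)$ is a finite $S$-algebra. By Lemma \ref{relators} the representation $\Phi\rightarrow G(A)$ factors through $\Gamma$. Thus $A$ is an $R^{\ps}$-algebra carrying a point of the functor represented by $A^{\gen}$. Conversely, an $A'$-point $\rho$ of this functor defines a map $C\rightarrow A'$ by evaluation at the $\gamma_i$. The specialization of $\rho_C$ agrees with $\rho$ on words, and so everywhere by continuity. Hence the map factors through $A$. This shows that $A\cong A^{\gen}$.

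Let $x$ be a closed point of $\Spec A$ above $\mm$. Its residue field is finite, and after an unramified extension we may assume that it is $k$. The completion $\widehat C_x$ is a completed local ring of $G^m$, and is the framed deformation ring of $\rho_x$ as a representation of $\Phi$. Its quotient $\widehat A_x$ is the framed deformation ring of $\rho_x$ as a representation of $\Gamma$. By \cite[Thm.~1.1]{pq} the latter is $\OO$-flat of relative dimension
$$(f+1)\dim H_k=(m-s)\dim H_k.$$
So a regular system of parameters of $H_k^s$ at the identity pulls back to a regular sequence in the regular ring $\widehat C_x/\varpi$. Therefore the supports of $A[\varpi]$ and of $\Tor_i^{k[H^s]}(\bar C,k)$, $i>0$, do not meet the fibre above $\mm$. These supports are closed and $H$-stable, so their images in the local scheme $\Spec S$ are closed. They are thus empty.
\end{proof}

\section{Pseudodeformation rings}\label{rings}

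\begin{thm}\label{gorenstein}
For all $G$, $p$, $F$ and $\rhobar$ we have $H^i(H,A^{\gen})=0$ for $i>0$, and $R^{\git}/\varpi=(A^{\gen}/\varpi)^H$. The ring $R^{\git}$ is Gorenstein.
\end{thm}
\begin{proof}
We first show that $\bar A$ is acyclic, working over $k$. Let $\widetilde H$ be the product of $H_{\sic}$ with the maximal central torus of $H$, and let $K$ be the kernel of the central isogeny $\widetilde H\rightarrow H$. The finite group $\Delta=\rhobar(\Gamma)$ acts on $H$ by conjugation, and hence on $\widetilde H$. We get a homomorphism $\widetilde G:=\widetilde H\rtimes\Delta\rightarrow G$. It makes $\widetilde Z:=\prod_i\widetilde H\rhobar(\gamma_i)$ an $\widetilde H$-equivariant $K^m$-torsor over $Z$.

Let $\widetilde C:=k[\widetilde Z]\otimes_{k[Z]}\bar C$. It is a good $\widetilde H$-module, and is finite and flat over $\bar C$. Since $K$ is diagonalizable, $\bar C$ is an equivariant $\bar C$-module summand of $\widetilde C$. The first paragraph of the proof of Lemma \ref{generic}, with a faithful representation of $\widetilde G$, lifts $\rho_C$ to a homomorphism $\Phi\rightarrow\widetilde G(\widetilde C)$ whose projection to $\Delta$ is $\rhobar$. So $r$ lifts to an equivariant map $\Spec\widetilde C\rightarrow\widetilde H^s$. By flatness and Proposition \ref{presentation},
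$$\widetilde C\Lotimes_{k[\widetilde H^s]}k[K^s]\cong\widetilde C\Lotimes_{k[H^s]}k\cong\widetilde C\otimes_{\bar C}\bar A.$$
Proposition \ref{connective} shows that this module is $\widetilde H$-acyclic. So is its summand $\bar A$, and as $K$ is diagonalizable we obtain $H^i(H,\bar A)=0$ for $i>0$.

Since $A$ is $\OO$-flat, $H^i(H,A)/\varpi$ embeds in $H^i(H,\bar A)$. The module $H^i(H,A)$ is finite over $S$, so it vanishes for $i>0$ by Nakayama's lemma. The case $i=1$ gives $R^{\git}/\varpi=\bar A^H$.

Let $S'$ be the completion of $\bar k[Z]^H$ at the point defined by $\rhobar$. It is faithfully flat over $\bar S$. The ring $\bar A\otimes_{\bar S}S'$ is acyclic and has a regular presentation of deficiency $f+1\ge 2$. By Theorem \ref{self_dual} its ring of invariants $\bar A^H\otimes_{\bar S}S'$ is Gorenstein. Hence $\bar A^H$ is Gorenstein, and so is $R^{\git}$, because $\varpi$ is a regular element of its Jacobson radical.
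\end{proof}

\begin{thm}\label{main}
The map $R^{\ps}[1/p]\rightarrow R^{\git}[1/p]$ is an isomorphism, so that $R^{\ps}[1/p]$ is normal and Gorenstein. If $\pi_1$ is \'etale then $R^{\ps}\rightarrow R^{\git}$ is an isomorphism, and $R^{\ps}$ is $\OO$-flat, reduced and Gorenstein.
\end{thm}
\begin{proof}
The map $\phi\otimes x\mapsto\phi(r)x-\phi(1)x$ gives an exact sequence of $H$-modules
\begin{equation}\label{coequalizer}
\OO[H^s]\otimes C\longrightarrow C\longrightarrow A\longrightarrow 0.
\end{equation}
Let $\mathfrak a\subset S$ be the image of $(\OO[H^s]\otimes C)^H=\OO[H^s\times G^m]^H\otimes_{S_0}S$. It is the ideal generated by the elements
$$\Theta_{\rho_C}(\phi)(r_1,\dots,r_s,\gamma_1,\dots,\gamma_m)-\Theta_{\rho_C}(\phi)(1,\dots,1,\gamma_1,\dots,\gamma_m)$$
with $\phi\in\OO[G^{s+m}]^H$. These vanish in $R^{\ps}$, so we have maps
$$S/\mathfrak a\twoheadrightarrow R^{\ps}\longrightarrow R^{\git}.$$
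Taking invariants is exact in characteristic zero. Thus \eqref{coequalizer} shows that the composite, and hence each of the two maps, is an isomorphism after inverting $p$.

Suppose that $\pi_1$ is \'etale. We apply Proposition \ref{connective} to $M=\bar C$ with $K=1$. By Proposition \ref{presentation} we have $\mathbf H^0(\bar C)=\bar A^H$. Using \eqref{base_change} and Theorem \ref{gorenstein} we obtain
$$S/(\mathfrak a,\varpi)\cong\bar A^H=R^{\git}/\varpi.$$
As $R^{\git}$ is finite over $S$, the map $S/\mathfrak a\rightarrow R^{\git}$ is surjective. As $R^{\git}$ is $\OO$-flat, its kernel $I$ satisfies $I=\varpi I$, so $I=0$. Hence both maps are isomorphisms. The remaining assertions follow from Theorem \ref{gorenstein}, since $R^{\git}$ is reduced and $R^{\git}[1/p]$ is normal by \cite[\S15]{pq}.
\end{proof}

\begin{remar}
The proof gives a presentation: if $\pi_1$ is \'etale then $R^{\ps}=S/\mathfrak a$.
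\end{remar}

Assume that $\pi_1$ is \'etale. We recall the following from \cite[Thms.~1.2, 1.3, \S15]{pq} and \cite{pq_tori}. After enlarging $\OO$, the ring $A^{\gen}$ is an algebra over $\OO[\mu]$, for a finite abelian $p$-group $\mu$ whose characters take values in $\OO^\times$. The framed deformation rings $\widehat A_x$ above are flat over $\OO[\mu]$, and the rings $\widehat A_x\otimes_{\OO[\mu]}k$ are normal. Roots of unity are locally constant on the generic fibre, so the map from $\OO[\mu]$ lands in $R^{\git}=R^{\ps}$. For a character $\chi:\mu\rightarrow\OO^\times$ we let $R^{\ps,\chi}:=R^{\ps}\otimes_{\OO[\mu],\chi}\OO$.

\begin{cor}\label{components}
If $\pi_1$ is \'etale then $R^{\ps}$ is flat over $\OO[\mu]$. The rings $R^{\ps,\chi}$ and $R^{\ps,\chi}/\varpi$ are normal Gorenstein domains, and the $\Spec R^{\ps,\chi}$ are the irreducible components of $\Spec R^{\ps}$.
\end{cor}
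\begin{proof}
The support of $\Tor_1^{k[\mu]}(\bar A,k)$ and the non-normal locus of $\bar A\otimes_{k[\mu]}k$ are closed, $H$-stable and disjoint from the fibre above $\mm$. So both are empty. We apply Lemma \ref{fibres} after base change to $S'$. It shows that $R^{\ps}/\varpi$ is flat over $k[\mu]$ and that
$$R^{\ps,\chi}/\varpi=R^{\ps}\otimes_{\OO[\mu]}k=(\bar A\otimes_{k[\mu]}k)^H.$$
This ring is local, so the normal ring $\bar A\otimes_{k[\mu]}k$ has no non-trivial idempotents and is a domain. Its invariants thus form a normal domain. They are Gorenstein, being the closed fibre of a flat local map with Gorenstein target.

By the fibrewise criterion $R^{\ps}$ is flat over $\OO[\mu]$. Hence $R^{\ps,\chi}$ is $\OO$-flat, and it is a normal Gorenstein domain because its special fibre is one. The last assertion holds because $R^{\ps}$ embeds in $R^{\ps}[1/p]=\prod_\chi R^{\ps,\chi}[1/p]$.
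\end{proof}

\section{The group \texorpdfstring{$\PGL_2$}{PGL2}}\label{pgl}

Let $p=2$, and take $\OO$ so large that $\SL_2(\OO)$ contains the quaternion group $Q_8$.

\begin{prop}\label{counterexample}
If $G=\PGL_2$ and $\rhobar$ is trivial then, for every finite extension $F$ of $\mathbb Q_2$, the map $R^{\ps}\rightarrow R^{\git}$ is not surjective.
\end{prop}
\begin{proof}
Let $V=Q_8/\{\pm1\}\subset\PGL_2(\OO)$. A homomorphism $\Gamma\rightarrow V$ is a pair $a,b\in H^1(\Gamma,\mathbb F_2)$, and the obstruction to lifting it to $Q_8$ is $a^2+ab+b^2$. The cup product is non-zero by local duality, so this expression does not vanish identically. We fix $\rho:\Gamma\rightarrow V$ that does not lift, and a lift $\tilde\rho:\Phi\rightarrow Q_8$ of its inflation to $\Phi$.

Let $\Phi_2$ be the kernel of $\Phi\rightarrow(\mathbb Z/2)^m$. Suppose that $\tilde\rho$ is trivial on $N\cap\Phi_2$. Then $\tilde\rho|_N$ extends to a character $\Phi\rightarrow\{\pm1\}$, and twisting $\tilde\rho$ by it gives a lift of $\rho$. So there is $\gamma\in N\cap\Phi_2$ with $\tilde\rho(\gamma)=-1$.

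By Donkin \cite{donkin}, $\OO[\SL_2^m]^{\SL_2}$ is generated by traces of words. Taking $\mu_2^m$-invariants, we see that $S_0$ is spanned by those products of traces in which each generator has even total exponent. We compare the values of such a product at $\tilde\rho$ and at the trivial representation. Traces on $Q_8$ are $0$ or $\pm2$, so if there are at least two factors then both values are divisible by $4$. If there is one factor then its word lies in $\Phi_2$, and both values are $\pm2$. Hence $\rho$ defines an $\OO$-point of $\Spec A$, and every element of $S$ takes values at $\rho$ and at the trivial representation that are congruent modulo $4$.

As in Lemma \ref{generic}, there is a tautological representation of $\Phi$ in $\SL_2(\widetilde C)$, where $\widetilde C=\OO[\SL_2^m]\otimes_{S_0}S$. It maps the words in $\Phi_2$ to $\SL_2(C)$, and by continuity it maps all of $\Phi_2$ there. The image of $\gamma$ in $\SL_2(A)$ is trivial in $\PGL_2(A)$, so it is a scalar $\epsilon\in\mu_2(A)$. By equivariance $\epsilon\in R^{\git}$. Its value is $1$ at the trivial representation and $-1$ at $\rho$. Thus $\epsilon$ does not lie in the image of $S$, which is the image of $R^{\ps}$.
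\end{proof}

\end{document}
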